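\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of unbounded bunching on the golden~L}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Dozier's theorem that a unit ball in $\R^2$ can contain arbitrarily many periods of saddle connections on the golden~L. The periods are given by an exact formula: they lie on a hyperbola, close to a point where its tangent is vertical.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Gluing the sides of finitely many plane polygons in pairs by translations, so as to get a closed oriented surface, produces a \emph{translation surface}. The form $dz$ descends to a holomorphic $1$-form, whose zeros are the cone points of the flat metric. A straight segment that joins two cone points (possibly equal) and meets none in between is a \emph{saddle connection}. Its displacement vector in $\R^2$ is its \emph{period}.

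\begin{defn}[\cite{dozier26}]
  A translation surface has \emph{unbounded bunching} if there is no upper bound on the number of distinct saddle connection periods that a ball of radius $1$ in $\R^2$ can contain.
\end{defn}

Write $\phi:=(1+\sqrt5)/2$, so that $\phi^2=\phi+1$. The \emph{golden L} is obtained from the polygon $([0,\phi]\times[0,1])\cup([0,1]\times[0,\phi])$ by gluing opposite sides as in Figure~\ref{fig:L}. Dozier showed that it is a surface with unbounded bunching.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=1.9]
    \draw[thick] (0,0)--(1.618,0)--(1.618,1)--(1,1)--(1,1.618)--(0,1.618)--cycle;
    \draw[dashed] (0,1)--(1,1)--(1,0);
    \draw[->,thick,shorten >=3pt] (0,0)--(1,1);
    \node at (0.4,0.6) {$v$};
    \foreach \x/\y in {0/0,1/0,1.618/0,1.618/1,1/1,1/1.618,0/1.618,0/1}
      \fill (\x,\y) circle (0.03);
    \node[below] at (0.5,0) {\scriptsize I};
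    \node[above] at (0.5,1.618) {\scriptsize I};
    \node[below] at (1.31,0) {\scriptsize II};
    \node[above] at (1.36,1) {\scriptsize II};
    \node[left] at (0,0.5) {\scriptsize III};
    \node[right] at (1.618,0.5) {\scriptsize III};
    \node[left] at (0,1.36) {\scriptsize IV};
    \node[right] at (1,1.36) {\scriptsize IV};
  \end{tikzpicture}
  \caption{Sides with the same label are glued, and the eight dots become one cone point. The diagonal of the unit square has period $v=(1,1)$.}
  \label{fig:L}
\end{figure}

\begin{thm}[Dozier \cite{dozier26}] \label{thm:main}
  The golden L has unbounded bunching.
\end{thm}

The purpose of this note is to prove the theorem more simply. The argument consists of one identity for $\phi$ and the completion of a square. It works for balls of any radius $\epsilon>0$, so the scaling of the polygon plays no role.

\paragraph{Relation to prior work.}
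By results of Masur \cite{masur88,masur90}, the number of saddle connections up to a given length lies between two quadratic functions of that length. This leaves room for clusters of periods. Wu \cite{wu16} found arbitrarily close pairs of periods on every non-arithmetic Veech surface. On the golden L, Bashan \cite{bashan25} found arbitrarily close collinear triples. A conjecture of Leli\`evre, recorded in \cite{dozier26}, asks for the same with any number of collinear periods. We make no progress on it, since our points lie on a hyperbola.

The only earlier proof of Theorem~\ref{thm:main} that we know is Dozier's, and we keep several of its ideas. These are to use products of shears $U^mL^{n_r}U^r$ with $r$ running through a block of large consecutive integers, to clear denominators over the block, and to make the first coordinate nearly stationary in $r$. In \cite{dozier26} the exponent $m$ is fixed first. The $n_r$ must then approximately solve a system of inhomogeneous congruences. This is arranged with Kronecker's theorem, and the errors are controlled by a second derivative bound and a chain of further estimates.

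We choose $m$ last, and then there is no approximation problem to solve. The $n_r$ are written down explicitly and satisfy an exact identity (Lemma~\ref{lem:identity}), and $m$ is found by rounding a real number. Kronecker's theorem, the calculus and the error terms all disappear. No result of \cite{dozier26} is used.

\paragraph{AI use and formalization.}
The argument and the text were produced by an AI model. The proof has not been formalized.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Set
\[
  U:=\begin{pmatrix}1&\phi\\0&1\end{pmatrix},\qquad
  L:=\begin{pmatrix}1&0\\\phi&1\end{pmatrix},\qquad
  v:=\begin{pmatrix}1\\1\end{pmatrix}.
\]
We first find clusters in the orbit of $v$ under these two shears, and check at the end that the orbit consists of periods.

\begin{prop} \label{prop:cluster}
  For every positive integer $K$ and every $\epsilon>0$, some ball of radius $\epsilon$ contains $K$ distinct vectors of the form $U^mL^nU^rv$ with $m,n,r$ integers.
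\end{prop}

The vectors $U^rv$ are evenly spaced on a horizontal line. We move each one vertically onto a very flat hyperbola. A single horizontal shear then folds the hyperbola over exactly where our points are.

\begin{proof}
  Fix an integer $R\ge 3K^2/\epsilon$ and let $I:=\{R+2,\dots,R+K+1\}$. For $r\in I$ put $t_r:=r-\phi$, so that $t_r\in[R,R+K]$. Take $n_r$, $A$ and $\eta\in(0,1)$ from Lemma~\ref{lem:identity} below. Then
  \[
    L^{n_r}U^rv
    =\begin{pmatrix}1+r\phi\\ 1+n_r\phi(1+r\phi)\end{pmatrix}
    =p+\begin{pmatrix}\phi t_r\\ \eta/t_r\end{pmatrix},
    \qquad\text{where } p:=\begin{pmatrix}1+\phi^2\\1+A\end{pmatrix}.
  \]
  Let $m:=\lceil R^2/\eta\rceil$ and $T:=\sqrt{m\eta}$. Since $R^2\le T^2<R^2+1$, the number $T$ also lies in $[R,R+K]$. Applying $U^m$ and completing the square gives
  \begin{equation}\label{eq:points}
    U^mL^{n_r}U^rv
    =U^mp+\begin{pmatrix}\phi\,(t_r+T^2/t_r)\\ \eta/t_r\end{pmatrix}
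    =w+\frac1{t_r}\begin{pmatrix}\phi\,(t_r-T)^2\\ \eta\end{pmatrix},
  \end{equation}
  where $w:=U^mp+(2\phi T,0)$ does not depend on $r$. The last term of \eqref{eq:points} has length at most $(\phi K^2+1)/R<\epsilon$, so all $K$ vectors lie in the ball of radius $\epsilon$ about $w$. They are distinct because the numbers $\eta/t_r$ are.
\end{proof}

Here is the identity that was used.

\begin{lemma} \label{lem:identity}
  For any finite set $I$ of integers $r\ge2$, there are integers $n_r$ and real numbers $A$ and $\eta\in(0,1)$ such that
  \[
    n_r\,\phi\,(1+r\phi)=A+\frac{\eta}{r-\phi}\qquad\text{for all } r\in I.
  \]
\end{lemma}

\begin{proof}
  Let $Q$ be the product of the positive integers $r^2-r-1$ for $r\in I$, and choose $k\geq1$ with $\eta:=Q\phi^{2-k}<1$. Expanding $\phi^{-k}=(\phi-1)^k$ with $\phi^2=\phi+1$, we can write $Q\phi^{-k}=b\phi-a$ with $a$ and $b$ integer multiples of $Q$. Hence
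  \[
    n_r:=\frac{br-a}{r^2-r-1}
  \]
  is an integer. Since $(1+r\phi)(r-\phi)=\phi\,(r^2-r-1)$, we have
  \[
    n_r\,\phi\,(1+r\phi)=\phi^2\,\frac{br-a}{r-\phi}
    =\phi^2b+\frac{\phi^2(b\phi-a)}{r-\phi}
    =\phi^2b+\frac{\eta}{r-\phi}.
  \]
  Take $A:=\phi^2b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We recall the standard reason that $U$ and $L$ preserve the set of periods. The golden L consists of two horizontal cylinders, $[0,\phi]\times[0,1]$ and $[0,1]\times[1,\phi]$. In each, the circumference is $\phi$ times the height, so shearing by $U$ is a full twist that fixes the boundary pointwise. The two twists therefore form an affine homeomorphism of the surface with derivative $U$ that fixes the cone point. This map permutes the saddle connections and multiplies their periods by $U$. Exchanging the coordinates gives the same for $L$.

  The vector $v$ is the period of the diagonal in Figure~\ref{fig:L}, so every $U^mL^nU^rv$ is a period. Now apply Proposition~\ref{prop:cluster} with $\epsilon=1$.
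\end{proof}

\begin{rmk}
  Let $e_1=(1,0)$. Since $UL^{-1}e_1=-\phi v$, Proposition~\ref{prop:cluster} with $\epsilon=1/\phi$ also gives the corresponding statement for the orbit of $e_1$ under $\langle U,L\rangle$, which is \cite[Proposition~2.1]{dozier26}.
\end{rmk}

{\footnotesize
\begin{thebibliography}{Mas90}

\bibitem[Bas25]{bashan25}
Sahar Bashan, \emph{On nonuniformly discrete orbits}, Comb. Number Theory \textbf{14} (2025), no.~3--4, 271--280.

\bibitem[Doz26]{dozier26}
Benjamin Dozier, \emph{Unbounded bunching of saddle connections on the golden L}, arXiv:2606.21601 (2026).

\bibitem[Mas88]{masur88}
Howard Masur, \emph{Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential}, Holomorphic Functions and Moduli I, Math. Sci. Res. Inst. Publ., vol.~10, Springer, New York, 1988, pp.~215--228.

\bibitem[Mas90]{masur90}
Howard Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems \textbf{10} (1990), no.~1, 151--176.

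\bibitem[Wu16]{wu16}
Chenxi Wu, \emph{Delon\'e property of the holonomy vectors of translation surfaces}, Israel J. Math. \textbf{214} (2016), no.~2, 733--740.

\end{thebibliography}
}

\end{document}
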